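# Comparing trace semantics without mates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rot, Jacobs and Levy obtain the Eilenberg–Moore, Kleisli and logical trace semantics from one construction of corecursive algebras, and prove three theorems comparing them. We give a short, self-contained proof of the construction and of all three comparisons. The comparisons come from one operation: apply $f\mapsto t\circ Tf$ to the equation that defines $f$. The argument stays in the base category and needs no calculus of mates. It also removes a hypothesis and shows that the comparison maps are unique.

## 1. Previous results and what is new

Coalgebraic trace semantics can be defined through Kleisli categories [5], Eilenberg–Moore categories [6, 7], or logics [8, 9]. The main result of *Steps and Traces* [1] has two parts. Section numbers and descriptions of proofs refer to the arXiv version.

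* **Construction** ([1, §§2–5], Theorem A below). All three semantics are unique maps into corecursive algebras obtained from an adjunction and a "step". This rests on a transfer result of Capretta, Uustalu and Vene [2] and a lifting result of Turi and Plotkin [3].
* **Comparison** ([1, §§7.1–7.3], Theorem B below). Under compatibility conditions these algebras are related by algebra morphisms, so one semantics factors through another. The Kleisli/Eilenberg–Moore comparison goes back to Jacobs, Silva and Sokolova [7]. Klin and Rot [8] have related results on the correctness of determinisation.

The simplest proofs of Theorem B that I know are those in [1]. The hardest is the Eilenberg–Moore/logic comparison. It transposes the problem across the logical adjunction, translates the hypothesis using lemmas on mates, and argues by initiality of the algebra of formulas. The authors remark that this comparison seems different from the other two, and that they have no perspective covering all three [1, §9].

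**What is new** is the proof of Theorem B. In the hardest case it replaces the passage across the adjunction by the observation that two maps solve the same corecursive equation. The other two cases use the same calculation with the distributive law reversed. Section 6 derives three by-products: a weaker hypothesis, uniqueness, and a description of all three comparison maps by initiality.

The tools are classical. Part (i) of the Lemma below is the bialgebraic uniqueness argument of [3, 4], with a corecursive algebra in place of a final coalgebra. Distributive laws are combined with the dual notion, recursive coalgebras, in [2]. Part (ii) is the usual lifting to algebras along a distributive law [10]. I claim no novelty for Theorem A, whose known proof is already short. It is proved here so that no work is left to a citation.

## 2. Statements

We use the basic definitions of adjunctions and monads, and Lambek's lemma that initial algebras and final coalgebras are invertible. Subscripts of natural transformations are omitted when the types determine them.

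A *solution* of a coalgebra $c\colon X\to HX$ in an algebra $q\colon HQ\to Q$ is a map $f\colon X\to Q$ with
$$f=q\circ Hf\circ c .$$
The algebra is *corecursive* if every coalgebra has exactly one solution in it. If $\zeta$ is a final coalgebra, solutions in $\zeta^{-1}$ are just coalgebra morphisms into $\zeta$, so $\zeta^{-1}$ is corecursive.

Let $F\colon\mathcal C\to\mathcal D$ be left adjoint to $G$, with unit $\iota$. Let $L\colon\mathcal D\to\mathcal D$ have a final coalgebra $\omega\colon\Phi\to L\Phi$. A *step* for $H\colon\mathcal C\to\mathcal C$ is a natural transformation $\rho\colon HG\Rightarrow GL$. It gives an $H$-algebra
$$\ell(\rho)=G\omega^{-1}\circ\rho_\Phi\colon HG\Phi\to G\Phi .$$
For $c\colon X\to HX$, let $c^\rho\colon FX\to LFX$ be the transpose of $\rho_{FX}\circ H\iota\circ c$. This is the coalgebra $F^\rho(X,c)$ of [1].

The approaches to traces use the following data.

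**(Log)** We have $F\dashv G$, $L$ and $\omega$ as above, endofunctors $S,T$ of $\mathcal C$, and natural transformations $\delta\colon SG\Rightarrow GL$ and $\tau\colon TG\Rightarrow G$. Put
$$\ell_{\log}^{ST}=\ell(\delta\circ S\tau),\qquad \ell_{\log}^{TS}=\ell(\tau L\circ T\delta).$$
In [1] our $\mathcal D$ is written as an opposite category, so that $\omega$ is the initial algebra of formulas.

**(EM)** We have a monad $(T,\eta,\mu)$ on $\mathcal C$, an endofunctor $B$ with final coalgebra $\zeta\colon\Theta\to B\Theta$, and a natural transformation $\kappa\colon TB\Rightarrow BT$ with
$$\kappa\circ\eta B=B\eta,\qquad \kappa\circ\mu B=B\mu\circ\kappa T\circ T\kappa .$$
The corresponding lifting to the Eilenberg–Moore category is $\overline B(X,x)=(BX,Bx\circ\kappa)$. Write $U$ for the forgetful functor. Finality gives a unique $a\colon T\Theta\to\Theta$ with
$$\zeta\circ a=Ba\circ\kappa\circ T\zeta. \tag{1}$$
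Put $\ell_{\rm em}=\zeta^{-1}\circ Ba\colon BT\Theta\to\Theta$.

We shall see that $(\Theta,a)$ is an Eilenberg–Moore algebra. Given also an endofunctor $A$ of $\mathcal C$ and a step $\sigma\colon AU\Rightarrow U\overline B$, put
$$\ell^A_{\rm em}=\zeta^{-1}\circ Ba\circ\kappa\circ T\sigma_{(\Theta,a)}\colon TA\Theta\to\Theta .$$
Let $u\colon TU\Rightarrow U$ be given by $u_{(X,x)}=x$.

**(Kl)** We have a monad $T$ on $\mathcal C$, an endofunctor $A$ with initial algebra $\beta\colon A\Psi\to\Psi$, and a natural transformation $\lambda\colon AT\Rightarrow TA$ with
$$\lambda\circ A\eta=\eta A,\qquad \lambda\circ A\mu=\mu A\circ T\lambda\circ\lambda T .$$
Write $J\dashv V$ for the Kleisli adjunction, and $\overline A g=\lambda\circ Ag$ for the corresponding extension of $A$. It is assumed that $J\beta^{-1}$ is a final $\overline A$-coalgebra. Put
$$\ell_{\rm kl}=T\beta\circ\mu\circ T\lambda\colon TAT\Psi\to T\Psi .$$

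**Theorem A (construction).**

1. For every step $\rho$ and corecursive algebra $z\colon LZ\to Z$, the algebra $Gz\circ\rho_Z$ is corecursive. The solution of $c$ in it is the transpose of the solution of $c^\rho$ in $z$. In particular $\ell(\rho)$ is corecursive, and its solutions are the transposes of the final morphisms $c^\rho\to\omega$.
2. In (EM), $((\Theta,a),\zeta)$ is a final $\overline B$-coalgebra. Each of $\ell_{\log}^{ST}$, $\ell_{\log}^{TS}$, $\ell_{\rm em}$, $\ell^A_{\rm em}$ and $\ell_{\rm kl}$ has the form $\ell(\rho)$ for a suitable adjunction and step, and so is corecursive.

The solutions of a coalgebra $c$ in these algebras are its *trace maps* $\mathsf{log}_c$, $\mathsf{em}_c$, $\mathsf{em}^A_c$ and $\mathsf{kl}_c$.

**Theorem B (comparison).**

1. Assume (EM), and (Log) with $S=B$. Suppose that
$$\delta\circ B\tau\circ\kappa G=\tau L\circ T\delta .$$
Let $e\colon\Theta\to G\Phi$ be the solution of $\zeta$ in $\ell(\delta)$. Then $e$ is an algebra morphism $\ell_{\rm em}\to\ell_{\log}^{BT}$, and $e\circ\mathsf{em}_c=\mathsf{log}_c$ for every $BT$-coalgebra $c$.

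2. Assume (Kl), and (Log) with $S=A$. Suppose that the components of $\tau$ are Eilenberg–Moore algebras and that
$$\tau L\circ T\delta\circ\lambda G=\delta\circ A\tau .$$
Let $k\colon\Psi\to G\Phi$ be the solution of $\beta^{-1}$ in $\ell(\delta)$. Then $\overline k=\tau_\Phi\circ Tk$ is an algebra morphism $\ell_{\rm kl}\to\ell_{\log}^{TA}$, and $\overline k\circ\mathsf{kl}_c=\mathsf{log}_c$ for every $TA$-coalgebra $c$.

3. Assume (Kl), and (EM) with a step $\sigma$. Suppose that
$$u\overline B\circ T\sigma\circ\lambda U=\sigma\circ Au .$$
Let $k\colon\Psi\to\Theta$ be the solution of $\beta^{-1}$ in $\zeta^{-1}\circ\sigma_{(\Theta,a)}$. Then $\overline k=a\circ Tk$ is an algebra morphism $\ell_{\rm kl}\to\ell^A_{\rm em}$, and $\overline k\circ\mathsf{kl}_c=\mathsf{em}^A_c$ for every $TA$-coalgebra $c$.

Each comparison theorem in [1] assumes a list of equivalent conditions. The equation displayed here is the first condition on that list, and we use no other. In part 1, [1] also assumes that the components of $\tau$ are Eilenberg–Moore algebras. We do not.

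## 3. The lemma

We use two immediate facts.

**Transport.** If $f$ solves $c$ in $q$, $g\colon c_0\to c$ is a coalgebra morphism, and $h\colon q\to q_0$ is an algebra morphism, then $h\circ f\circ g$ solves $c_0$ in $q_0$. Indeed,
$$h\circ f\circ g=h\circ q\circ Hf\circ c\circ g=q_0\circ H(h\circ f\circ g)\circ c_0 .$$

**Stacking.** If $h$ is a morphism of $M$-algebras $m\to m_0$ and of $N$-algebras $n\to n_0$, then it is a morphism of $MN$-algebras $m\circ Mn\to m_0\circ Mn_0$. Indeed,
$$h\circ m\circ Mn=m_0\circ M(h\circ n)=m_0\circ Mn_0\circ MNh .$$

In the lemma, $T,A,B$ are arbitrary endofunctors, and $\kappa\colon TB\Rightarrow BT$ and $\lambda\colon AT\Rightarrow TA$ are arbitrary natural transformations. For a $B$-coalgebra $c$ on $X$, write $c'=\kappa\circ Tc$. This is a $B$-coalgebra on $TX$.

**Lemma.** Fix $t\colon TQ\to Q$. For $f\colon X\to Q$ put $f^\sharp=t\circ Tf$.

(i) Let $b\colon BQ\to Q$ satisfy
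$$t\circ Tb=b\circ Bt\circ\kappa. \tag{E}$$
If $f$ solves $c$ in $b$, then $f^\sharp$ solves $c'$ in $b$. If moreover $b$ is corecursive and $x\colon TX\to X$ is a coalgebra morphism $c'\to c$, then $f\circ x=t\circ Tf$.

(ii) Let $b\colon AQ\to Q$ satisfy
$$t\circ Tb\circ\lambda=b\circ At. \tag{K}$$
If $f$ is an algebra morphism from $y\colon AX\to X$ to $b$, then $f^\sharp$ is an algebra morphism from $Ty\circ\lambda$ to $b$.

*Proof.* Apply $(-)^\sharp$ to $f=b\circ Bf\circ c$ in case (i), and to $f\circ y=b\circ Af$ in case (ii). The hypothesis and naturality give, respectively,
$$f^\sharp=t\circ Tb\circ TBf\circ Tc=b\circ Bt\circ\kappa\circ TBf\circ Tc=b\circ B(f^\sharp)\circ c',$$
$$f^\sharp\circ Ty\circ\lambda=t\circ Tb\circ TAf\circ\lambda=t\circ Tb\circ\lambda\circ ATf=b\circ A(f^\sharp).$$
For the last claim of (i), $f\circ x$ also solves $c'$, by Transport, so it equals $f^\sharp$. ∎

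## 4. Proof of Theorem A

**Part 1.** Let $g\colon FX\to Z$ have transpose $f=Gg\circ\iota$. By naturality of $\rho$, the transpose of $z\circ Lg\circ c^\rho$ is
$$Gz\circ GLg\circ\rho_{FX}\circ H\iota\circ c=Gz\circ\rho_Z\circ Hf\circ c .$$
So $g$ solves $c^\rho$ if and only if $f$ solves $c$. Since transposition is a bijection, part 1 follows.

**Part 2.** The two logical algebras have the required form by definition.

*Eilenberg–Moore.* Equation (1) says that $a$ solves $\zeta'$ in $\zeta^{-1}$. It also says that $(t,b)=(a,\zeta^{-1})$ satisfies (E). The axioms for $\kappa$ give
$$\zeta'\circ\eta=\kappa\circ\eta\circ\zeta=B\eta\circ\zeta,\qquad 
\zeta'\circ\mu=\kappa\circ\mu\circ TT\zeta=B\mu\circ\zeta''.$$
By Transport, $a\circ\eta$ solves $\zeta$ and $a\circ\mu$ solves $\zeta''$. But $\mathrm{id}$ also solves $\zeta$, and $a^\sharp=a\circ Ta$ solves $\zeta''$ by Lemma (i). Hence $a\circ\eta=\mathrm{id}$ and $a\circ\mu=a\circ Ta$.

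A $\overline B$-coalgebra on $(X,x)$ is exactly a $B$-coalgebra $c$ for which $x\colon c'\to c$ is a coalgebra morphism. By (1), $((\Theta,a),\zeta)$ is one. For any such $c$, Lemma (i) shows that the unique $B$-coalgebra morphism $c\to\zeta$ is a $T$-algebra morphism $x\to a$. So $((\Theta,a),\zeta)$ is final.

Now take $G=U$ and $L=\overline B$. The step $Bu\colon BTU\Rightarrow U\overline B$ yields $\ell_{\rm em}$, and the step $u\overline B\circ T\sigma$ yields $\ell^A_{\rm em}$.

*Kleisli.* Take $G=V$, $L=\overline A$ and $\omega=J\beta^{-1}$. The counit $\varepsilon_X$ is $\mathrm{id}_{TX}$ viewed as a Kleisli map, and $Vg=\mu\circ Tg$. Since $V\overline AJ=TA$, the transformation $V\overline A\varepsilon\colon TAV\Rightarrow V\overline A$ is a step. Its components are $\mu\circ T\lambda$, so it yields $\ell_{\rm kl}$. ∎

## 5. Proof of Theorem B

In parts 1 and 2, put $Q=G\Phi$, $t=\tau_\Phi$ and $b=\ell(\delta)$. By Theorem A, $b$ is corecursive. Naturality of $\tau$ gives $G\omega^{-1}\circ\tau_{L\Phi}=t\circ TG\omega^{-1}$, so
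$$\ell_{\log}^{ST}=b\circ St,\qquad \ell_{\log}^{TS}=t\circ Tb .$$
Hence the compatibility hypothesis, taken at $\Phi$ and followed by $G\omega^{-1}$, is (E) in part 1 and (K) in part 2.

**Part 1.** The equation $e=b\circ Be\circ\zeta$ makes $e$ a $B$-algebra morphism $\zeta^{-1}\to b$. Since $a\colon\zeta'\to\zeta$ is a coalgebra morphism, Lemma (i) makes $e$ a $T$-algebra morphism $a\to t$. By Stacking, $e$ is a morphism from $\zeta^{-1}\circ Ba=\ell_{\rm em}$ to $b\circ Bt=\ell^{BT}_{\log}$.

**Part 2.** The map $k$ is an $A$-algebra morphism $\beta\to b$. Lemma (ii) makes $\overline k=k^\sharp$ an $A$-algebra morphism $T\beta\circ\lambda\to b$. It is also a $T$-algebra morphism $\mu\to t$, because
$$k^\sharp\circ\mu=t\circ\mu\circ TTk=t\circ T(k^\sharp).$$
By Stacking, it is a morphism from $\mu\circ T(T\beta\circ\lambda)=\ell_{\rm kl}$ to $t\circ Tb=\ell^{TA}_{\log}$.

**Part 3.** This is part 2 with $G=U$, $L=\overline B$, $\Phi=(\Theta,a)$, $\omega=\zeta$, $\delta=\sigma$ and $\tau=u$, as also observed in [1].

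In each part, Transport shows that the algebra morphism carries the solution of $c$ in its source to the solution of $c$ in its target. This is the stated equation between trace maps. ∎

**Remark.** In [1], $\ell^A_{\rm em}$ is also written as $\ell_{\rm em}\circ m$. Here $m\colon(TA\Theta,\mu)\to\overline B(T\Theta,\mu)$ is the $T$-algebra morphism with $m\circ\eta=\sigma_{(T\Theta,\mu)}\circ A\eta$. The two expressions agree. Both are $T$-algebra morphisms from the free algebra on $A\Theta$ to $(\Theta,a)$, and naturality of $\sigma$ gives
$$\ell_{\rm em}\circ m\circ\eta=\zeta^{-1}\circ\sigma_{(\Theta,a)}\circ A(a\circ\eta)=\zeta^{-1}\circ\sigma_{(\Theta,a)}=\ell^A_{\rm em}\circ\eta .$$

## 6. Complements

Theorems A and B are now proved. Nothing in this section is needed for them.

### Uniqueness

*Each map in Theorem B is the only algebra morphism between the two algebras concerned.*

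The algebra $\ell_{\rm em}$ has the section $B\eta\circ\zeta$, and $\ell_{\rm kl}$ has the section $TA\eta\circ T\beta^{-1}$. If an algebra $p$ has a section $s$, then $\mathrm{id}$ solves the coalgebra $s$ in $p$. By Transport, every algebra morphism $p\to q$ solves $s$ in $q$. So there is at most one when $q$ is corecursive.

### A common description

Consider triples $(Q,t,b)$ as in the Lemma, with maps that preserve both $t$ and $b$ as morphisms. All three comparison maps are the unique maps out of initial triples.

**Proposition.**

1. In (EM), $(\Theta,a,\zeta^{-1})$ is initial among triples that satisfy (E) and have $b$ corecursive.
2. In (Kl), $(T\Psi,\mu,T\beta\circ\lambda)$ is initial among triples that satisfy (K) and have $t$ an Eilenberg–Moore algebra.

*Proof.* Section 5 used only these properties of $(Q,t,b)$ to show that $e$ and $k^\sharp$ preserve both structures, where $k$ is the unique algebra morphism $\beta\to b$. This gives existence.

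The first triple belongs to its class by Section 4. Any morphism out of it solves $\zeta$ in $b$, so is unique.

For the second triple, put $p=T\beta\circ\lambda$. The axioms for $\lambda$ give $p\circ A\mu=\mu\circ Tp\circ\lambda$, which is (K), and $p\circ A\eta=\eta\circ\beta$. So if $h$ preserves both structures, then $h\circ\eta=k$ by initiality of $\beta$. Therefore $h=h\circ\mu\circ T\eta=t\circ T(h\circ\eta)=k^\sharp$. ∎

The first statement refines the known fact that a final coalgebra is an initial corecursive algebra (see [11]). Neither statement needs the target to come from an adjunction, and compatibility is needed only at the single object $Q$.

### Complete iterativity

An algebra $q\colon HQ\to Q$ is *completely iterative* if $[\mathrm{id},q]$ is corecursive for $Q+H(-)$. When $\mathcal C$ and $\mathcal D$ have binary coproducts, [1, §8] deduces from [12, 13] that $\ell(\rho)$ has this property. For completeness, here is the standard argument.

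Given $c\colon X\to\Phi+LX$, define an $L$-coalgebra on $\Phi+X$ by
$$d=[L\,\mathrm{inl}\circ\omega,\;L\,\mathrm{inr}]\circ[\mathrm{inl},c].$$
A map $[g,f]$ solves $d$ in $\omega^{-1}$ exactly when $g=\omega^{-1}\circ Lg\circ\omega$ and $f=[g,\omega^{-1}\circ Lf]\circ c$. The first equation means $g=\mathrm{id}$. Since $d$ has exactly one solution, $[\mathrm{id},\omega^{-1}]$ is corecursive for $\Phi+L(-)$.

Now apply the first assertion of Theorem A(1), which uses no final coalgebra, to this algebra and the step
$$[G\,\mathrm{inl},\;G\,\mathrm{inr}\circ\rho]\colon G\Phi+HG(-)\Rightarrow G(\Phi+L(-)).$$
The resulting corecursive algebra is $[\mathrm{id},\ell(\rho)]$.

## 7. What has been simplified

**Eilenberg–Moore and logic.** Both proofs need the equation $e\circ a=\tau_\Phi\circ Te$. To obtain it, [1] uses:

* the mate correspondence, and an appendix lemma relating mates to units and counits;
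* a second lemma, also proved in the appendix, that mates respect composition of steps;
* a further identity for mates, left to the reader;
* transposition of the goal, and a description of the transpose of $e$ by initiality;
* a four-cell diagram showing that $Fa$ and the mate of $\tau$ are homomorphisms into a common algebra.

None of these occurs here. Both sides of the equation solve $\kappa\circ T\zeta$ in the corecursive algebra $\ell(\delta)$, and checking this takes one displayed line. The same line proves the Turi–Plotkin lifting result in Section 4.

**The two Kleisli comparisons.** The gain here is smaller. The fourteen-vertex diagram of [1, §7.2] is replaced by the other displayed line of the Lemma, the fact that $k^\sharp$ is a $T$-algebra morphism, and Stacking. The separate thirteen-step calculation of [1, §7.3] is not needed.
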